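\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\SaS}{S\alpha S}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{THE EFFECTIVE DIMENSION OF A NONSINGULAR ACTION AND THE EXTREMES OF STABLE RANDOM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary symmetric $\alpha$-stable random field on $\Zd$ is built from a nonsingular action and a kernel. We study what the action alone determines about the extremes of the field. For every action we identify the effective dimension $\Delta$, so far computed by group theory in a special case, as $d$ minus the lower critical dimension. The maxima of the fields generated by an ergodic action have growth exponents $\theta/\alpha$, where $\theta$ takes every value between $\Delta$ and the group theoretic dimension, and no other value. Above $\Delta$ the action is universal. It reproduces any stable field with the same periods, uniformly on large cubes, up to a slowly varying factor and an error negligible relative to the maximum. In particular it reproduces the limits of the maxima and of the extremal point processes. When the critical dimension exists, we also show that $\Delta$ is the minimum of an isomorphism invariant over the choices of signs in the kernel.
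\end{abstract}

\section{Introduction}

Let $\bX=\{X_t\}_{t\in\Zd}$ be a stationary symmetric $\alpha$-stable ($\SaS$) random field, $0<\alpha<2$, and let $B_n=\{t\in\Zd:\|t\|_\infty\le n\}$. The extremes of $\bX$ are described by the partial maxima and the normalized point processes
\begin{equation}\label{objects}
M_n=\max_{t\in B_n}|X_t|,\qquad a_n^{-1}\sum_{t\in B_n}\delta_{X_t/b_n}.
\end{equation}
By the work of \citet{Ros95,Ros00}, $\bX$ is built from a nonsingular $\Zd$-action and a function called the kernel. A long line of research has sought to read the behaviour of \eqref{objects} from the action.

\citet{Sam04} and \citet{RS08} proved that $M_n$ has order $n^{d/\alpha}$ when the action has a dissipative part, and smaller order when it is conservative. In the first case the point processes have cluster Poisson limits \citep{ReS04,Roy10}. Two classes of conservative actions are well understood. In one, a subgroup $K$ acts trivially and the quotient $\Zd/K$, of rank $p$, acts dissipatively. Then $M_n$ has order $n^{p/\alpha}$, the extremes come in clusters of size $n^{d-p}$, and $p$ is called the effective dimension \citep{RS08,Roy10}. Outside this class $p$ gives only an upper bound; see \citet{Roy17} and \citet{PRX21}. The other class is built from null recurrent Markov chains and similar systems. It produces new limits, not all of them Fr\'echet \citep{OS15,SW19,CS20}. Examples in \citet{Sam04} show that the kernel can matter too. This leaves two general questions. What replaces $p$ for an arbitrary action? Which extremal phenomena belong to the action, and which to the kernel?

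The answer to the first question is the number $\Delta=d-\gamma$, where $\gamma$ is the lower growth exponent of the sum of the Radon--Nikodym derivatives over $B_n$. For every action, $\Delta/\alpha$ is the least growth exponent of $M_n$. For an ergodic action the possible exponents fill exactly the interval $[\Delta/\alpha,p/\alpha]$ (Theorem \ref{thm_spectrum}).

Our main result, Theorem \ref{thm_main}, concerns the second question. Take an ergodic action and any stationary $\SaS$ field $\bY$ with the same periods and with polynomially growing maxima. Suppose that the action generates one field whose maxima are of smaller order than those of $\bY$. Then it generates a field which, after multiplication by a slowly varying factor, can be coupled with $\bY$ at every site of $B_n$, with an error negligible relative to the maximum. The condition is also necessary. Thus, above the effective dimension, the action puts no restriction on the extremes other than its periods. For instance, an irrational rotation produces both the Poisson limit of an iid sequence and the non-Fr\'echet limits of \citet{SW19}.

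Two further results describe $\Delta$ in terms of an arbitrary kernel, when the growth exponent $\gamma$ is a true limit. The $k$th largest observation behaves as in the iid case for $k$ above $n^{d-\Delta}$, and not below (Theorem \ref{thm_order}). Also, $\Delta$ is a lower bound for an isomorphism invariant of the field, with equality after a fixed change of signs in the kernel (Theorem \ref{thm_iso}).

Several ingredients come from earlier work. The exponent $\gamma$ is the lower critical dimension of \citet{Mor03}; see also \citet{DM09} and \citet{DJ21}. The reciprocity between maxima and occupation times is modelled on that between wandering rates and return sequences \citep[Section 3.8]{Aar97}. Towers have long been used to realize prescribed limits of partial sums in probability preserving systems \citep{BD87,AW18}. Here a tower keeps contributing to the maxima at all larger scales, and this is the source of the threshold $\Delta$. The sources of Section \ref{sec_iso} are given there.

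Section \ref{sec_prelim} collects background. Section \ref{sec_dim} introduces the effective dimension. The main theorem is stated in Section \ref{sec_main} and proved in Section \ref{sec_proof}. Section \ref{sec_iso} treats the isomorphism invariant, and Section \ref{sec_ex} contains examples. We write $c_n\asymp d_n$ when $c_n/d_n$ is bounded away from $0$ and $\infty$.

\section{Preliminaries}\label{sec_prelim}

Let $\phi=\{\phi_t\}_{t\in\Zd}$ be a nonsingular action on a standard Borel space with a $\sigma$-finite measure, $(S,\mu)$. Passing to an equivalent measure, we assume that $\mu(S)=1$. Put
\[
w_t=\frac{d\mu\circ\phi_t}{d\mu},\qquad U_tf=w_t^{1/\alpha}\,f\circ\phi_t .
\]
Then $w_{t+u}=w_t\cdot w_u\circ\phi_t$, and the $U_t$ form a group of positive isometries of $L^\alpha(\mu)$. A kernel $f\in L^\alpha(\mu)$ and a $\{-1,1\}$-valued cocycle $\{c_t\}$ define a stationary field
\begin{equation}\label{repn}
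X_t=\int_S c_t\,U_tf\,dM .
\end{equation}
Here $M$ is an $\SaS$ random measure whose control measure is the multiple of $\mu$ for which $u^\alpha P(|X_0|>u)\to\|f\|_\alpha^\alpha$ as $u\to\infty$. The field is \emph{generated by} $\phi$ if the supports of the functions $U_tf$ cover $S$. Every nonzero stationary $\SaS$ field is generated by some action \citep{Ros95,Ros00}. We write $\bX^f$ for the field \eqref{repn} with $c_t\equiv1$, whether or not the supports cover $S$.

Let $\nu_\alpha$ be the symmetric measure on $\mathbb{R}\setminus\{0\}$ with $\nu_\alpha(|x|>u)=u^{-\alpha}$, and let $m=\nu_\alpha\otimes\mu$. The Maharam extension
\[
T_t(x,s)=\big(xc_t(s)w_t(s)^{1/\alpha},\phi_ts\big)
\]
preserves $m$. If $F(x,s)=xf(s)$ and $N$ is a Poisson process with intensity $m$, then in law
\begin{equation}\label{series}
X_t=\sum_{a\in N}F(T_ta),\qquad t\in\Zd,
\end{equation}
where the terms are summed in decreasing order of absolute value. See \citet{ST94} and \citet{ERoy12}.

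The size of the maxima is governed by
\[
\beta_n=\beta_n(f)=\int_S\max_{t\in B_n}|U_tf|^\alpha\,d\mu,\qquad n\ge0 .
\]
This is the mass that the L\'evy measure of $(X_t)_{t\in B_n}$ puts outside the unit cube. It depends only on the law of $\bX$, so we also write $\beta_n(\bX)$. It is nondecreasing in $n$, and
\begin{equation}\label{beta}
\beta_{2n}(f)\le2^d\beta_n(f),\qquad \beta_n(f+g)\le2\beta_n(f)+2\beta_n(g).
\end{equation}
The next lemma is a quantitative form of estimates in \citet{Sam04}.

\begin{lemma}\label{lem_max}
There is $C=C(\alpha)$ such that, for $u>0$ and $L\ge1$,
\begin{align}
P(M_n<u)&\le(u^\alpha/\beta_n)^{1/2},\label{lower}\\
P(M_n>Lu)&\le\beta_nu^{-\alpha}+C|B_n|(\beta_0u^{-\alpha})^L.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
The number $k$ of points of $N$ with $\max_{t\in B_n}|F(T_ta)|>u$ is Poisson with mean $\beta_nu^{-\alpha}$. Condition on everything except their signs. The Littlewood--Offord theorem of \citet{Kle70} states that, for $k$ vectors of norm at least $u$ in a normed space, at most $\binom{k}{\lfloor k/2\rfloor}\le2^k(k+1)^{-1/2}$ of the signed sums lie in an open ball of radius $u$. Since $E(k+1)^{-1}\le1/Ek$, this gives \eqref{lower}.

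For \eqref{upper} we may assume $u^\alpha>\beta_0$. Let $X'_t$ be the sum of the terms in \eqref{series} of absolute value at most $u$. For $z>0$ and $|y|\le1$ we have $\cosh(zy)-1\le y^2e^z$, and hence
\[
Ee^{zX_t'/u}\le\exp\Big\{\frac{\alpha}{2-\alpha}\,e^z\beta_0u^{-\alpha}\Big\}.
\]
Taking $e^z=u^\alpha/\beta_0$ gives $P(|X'_t|>Lu)\le C(\beta_0u^{-\alpha})^L$. Finally, $X_t=X_t'$ on $B_n$ when $k=0$.
\end{proof}

Apply the lemma with $u^\alpha=\beta_nn^{\pm\eps}$ and $L=(d+1)/\eps$ along the powers of $2$. By the Borel--Cantelli lemma and monotonicity, every nonzero field satisfies
\begin{equation}\label{as}
\alpha\log M_n=\log\beta_n+o(\log n)\quad\text{a.s.}
\end{equation}
Therefore the \emph{growth index}
\[
\theta(\bX)=\alpha\limsup_{n\to\infty}\frac{\log M_n}{\log n}=\limsup_{n\to\infty}\frac{\log\beta_n}{\log n}
\]
is a constant. We say that $\bX$ has \emph{polynomial growth} if $\beta_n\ge n^\delta$ for some $\delta>0$ and all large $n$. In that case the lemma shows that $M_n/\beta_n^{1/\alpha}$ and its reciprocal are tight.

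For $\tau>0$, let $\bX^{(\tau)}$ be the field \eqref{series} built from a Poisson process $N$ of intensity $\tau m$. It has the law of $\tau^{1/\alpha}\bX$. We shall use the one large jump principle in the following form.

\begin{lemma}\label{lem_jump}
Let $A=\{|F|>1\}$. Outside an event of probability $o(\tau)$ as $\tau\to0$, either $N(A)=0$ and $|X^{(\tau)}_0|\le1$, or else $N$ has exactly one point $a$ in $A$, $|X^{(\tau)}_0|>1$, and $X^{(\tau)}_0$ has the sign of $F(a)$.
\end{lemma}

\begin{proof}
The contribution of the points outside $A$ is independent of the points in $A$ and tends to $0$ in probability. So the second alternative has probability $\tau m(A)+o(\tau)$. The same is true of the events $\{N(A)\ge1\}$ and $\{|X_0^{(\tau)}|>1\}$, both of which contain it.
\end{proof}

Finally we recall the group theoretic dimension. Let $K=\{t:\phi_t=\mathrm{id}\text{ a.e.}\}$, let $H=\Zd/K$, and let $p$ be the rank of $H$. If $H_n$ is the image of $B_n$ in $H$, then $|H_n|/n^p$ has a finite positive limit \citep[Sections 4 and 5]{Roy10}. Clearly $H_n+H_k=H_{n+k}$ and $|H_{kn}|\le k^d|H_n|$. We say that $\phi$ has \emph{constant stabilizer} if $H$ acts freely off a null set. This holds for free actions. It also holds for ergodic actions, because the stabilizer of a point is an invariant function with countably many values.

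\section{The Effective Dimension}\label{sec_dim}

Put $D_n=\sum_{t\in B_n}w_t$, and define the lower and upper critical dimensions
\[
\gamma_-(s)=\liminf_{n\to\infty}\frac{\log D_n(s)}{\log n},\qquad
\gamma_+(s)=\limsup_{n\to\infty}\frac{\log D_n(s)}{\log n}.
\]
They lie in $[0,d]$ a.e., because $D_n\ge1$ and $\int D_n\,d\mu=|B_n|$. They are invariant, because
\begin{equation}\label{shift}
w_t\cdot D_n\circ\phi_t\le D_{n+\|t\|_\infty}.
\end{equation}
We define the \emph{effective dimension} of $\phi$ by
\[
\Delta=d-\essinf\gamma_- ,
\]
and call $\phi$ \emph{regular} if $\gamma_-=\gamma_+=d-\Delta$ a.e.

This extends the earlier notion. If $H$ acts dissipatively, then $\sum_{u\in H}w_u<\infty$ a.e. Each coset of $K$ has $O(n^{d-p})$ points in $B_n$, uniformly, and $|K\cap B_n|\asymp n^{d-p}$. So $D_n\asymp n^{d-p}$ and $\Delta=p$.

\begin{thm}\label{thm_spectrum}
\textup{(i)} For every nonsingular action, $\Delta$ is the minimum of $\theta(\bX)$ over the fields $\bX$ that it generates.

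\textup{(ii)} If the action has constant stabilizer, then the set of values of $\theta(\bX)$ is exactly $[\Delta,p]$. For each $\theta\in(\Delta,p]$ it generates a field with $M_n=n^{\theta/\alpha+o(1)}$ a.s.
\end{thm}

We prove part (i) here and part (ii) in the next section. For a set $A$ with $0<m(A)<\infty$, let
\[
r_n=\sum_{t\in B_n}\one_A\circ T_t .
\]
Since $T$ preserves $m$, for every function $\psi\ge0$ on the positive integers we have
\begin{equation}\label{transport}
\int_{r_n\ge1} r_n\psi(r_n)\,dm=\sum_{t\in B_n}\int_A\psi(r_n\circ T_{-t})\,dm,
\qquad r_{n-\|t\|_\infty}\le r_n\circ T_{-t}\le r_{2n}.
\end{equation}

\begin{lemma}\label{lem_compare}
For almost every $(x,s)\in A$, the lower and upper limits of $\log r_n(x,s)/\log n$ are $\gamma_-(s)$ and $\gamma_+(s)$.
\end{lemma}

\begin{proof}
Write $S_nG=\sum_{t\in B_n}G\circ T_t$. For finite $G,G'\ge0$, with $0/0=0$,
\[
\int G\,\frac{S_nG'}{S_{2n}G}\,dm=\int G'\sum_{t\in B_n}\frac{G}{S_{2n}G}\circ T_{-t}\,dm\le\int G'\,dm,
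\]
because $S_{2n}G\circ T_{-t}\ge S_nG$. Let $n=2^j$ and suppose that $\int G_j'\,dm=O(j)$. Multiplying by $j^{-3}$ and summing, we find that a.e.\ on $\{G>0\}$,
\[
S_nG_j'\le j^3S_{2n}G\quad\text{for all large }j.
\]
The choice $G=|x|^\alpha$, $G_j'=\one_A$ gives $r_n\le j^3|x|^\alpha D_{2n}$. Next take $G=\one_A$ and
\[
G_j'=|x|^\alpha\one\{n^{-d-1}\le|x|^\alpha\le n^{d+1}\},
\]
whose integral is $2(d+1)\log n$. Almost everywhere, $|x|^\alpha D_n\le n^{d+1}$ for large $j$. Then $S_nG'_j\ge|x|^\alpha D_n-|B_n|n^{-d-1}$, and so $|x|^\alpha D_n\le2j^3r_{2n}$ eventually on $A$. Both $r_n$ and $D_n$ are monotone in $n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}(i)]
Let $\bX$ be generated by $\phi$, let $q>\theta(\bX)$, and take $A=\{|F|>1\}$. By \eqref{transport} with $\psi(r)=1/r$,
\[
\beta_n=m(r_n\ge1)\ge|B_n|\int_A\frac{dm}{r_{2n}}.
\]
Hence $\sum_j2^{j(d-q)}/r_{2^{j+1}}$ is integrable on $A$. Lemma \ref{lem_compare} gives $\gamma_-\ge d-q$ a.e.\ on $\{f\ne0\}$, and by invariance a.e.\ on $S$. Thus $\Delta\le\theta(\bX)$.

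Conversely, the functions $(d-\Delta-\log D_n/\log n)_+$ tend to $0$ a.e. By Egorov's theorem and a diagonal argument, there are constants $\eps_n\to0$ that eventually dominate them at almost every point. Therefore
\[
g=\Big(\inf_{n\ge1}n^{\Delta+\eps_n-d}D_n\Big)^{1/\alpha}
\]
is positive a.e., and $g^\alpha\le D_1$ is integrable. By \eqref{shift}, $(U_tg)^\alpha\le n^{\Delta+\eps_n-d}D_{2n}$ for all $t\in B_n$. So $\beta_n(g)\le5^dn^{\Delta+\eps_n}$, and $\theta(\bX^g)=\Delta$.
\end{proof}

The maximum depends on the kernel, but the critical dimensions can be seen in the order statistics for every kernel. Let $M_n^{(k)}$ be the $k$th largest of the values $|X_t|$, $t\in B_n$.

\begin{thm}\label{thm_order}
Let $\bX$ be generated by $\phi$, let $0<q<d$, and let $k_n=\lceil n^q\rceil$. Then, in probability,
\[
\Big(\frac{k_n}{|B_n|}\Big)^{1/\alpha}M_n^{(k_n)}\longrightarrow
\begin{cases}\|f\|_\alpha&\text{if }\gamma_+<q\text{ a.e.},\\ 0&\text{if }\gamma_->q\text{ a.e.}\end{cases}
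\]
The first limit is the one for an iid field with the same marginal law.
\end{thm}

\begin{proof}
Fix $y>0$, and let $\tau=y^{-\alpha}k_n/|B_n|$ and $A=\{|F|>1\}$. The number of $t\in B_n$ with $(k_n/|B_n|)^{1/\alpha}|X_t|>y$ has the same law as the number with $|X_t^{(\tau)}|>1$. By Lemma \ref{lem_jump}, the latter is $W+o_P(k_n)$, where $W=\sum_{a\in N}r_n(a)$ has mean $y^{-\alpha}\|f\|_\alpha^\alpha k_n$. It is enough to show that $W/EW$ tends in probability to $1$ in the first case and to $0$ in the second. Fix $\eps>0$.

In the first case, the points with $r_n>\eps k_n$ contribute $o(k_n)$ to $EW$, by \eqref{transport} and Lemma \ref{lem_compare}. The contribution of the others has variance at most $\eps k_nEW$.

In the second case, the points with $r_n\le k_n/\eps$ contribute $o(k_n)$ to $EW$, for the same reason. The expected number of the other points is at most $\eps EW/k_n$. Letting $\eps\to0$ finishes both cases.
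\end{proof}

\section{Extremes Above the Effective Dimension}\label{sec_main}

Call a field $\bY$ \emph{$K$-periodic} if $Y_{t+v}=Y_t$ a.s.\ for all $t\in\Zd$ and $v\in K$. Every $\bX^f$ is $K$-periodic. For a free action the condition is void.

\begin{thm}\label{thm_main}
Suppose that $\phi$ has constant stabilizer $K$. Let $\bY$ be a $K$-periodic stationary $\SaS$ field of polynomial growth, generated by any action, and let $b_n\asymp\beta_n(\bY)^{1/\alpha}$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The action $\phi$ generates a field whose partial maxima are $o_P(b_n)$.
\item[\textup{(b)}] There are a field $\bX$ generated by $\phi$, a slowly varying sequence $\lambda_n\downarrow0$, and for each $n$ a coupling of $\bX$ and $\bY$, such that
\begin{equation}\label{coupling}
\frac1{b_n}\max_{t\in B_n}\big|\lambda_n^{-1}X_t-Y_t\big|\longrightarrow0\quad\text{in probability.}
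\end{equation}
\end{itemize}
In \textup{(b)}, $\lambda_n$ can be made to tend to $0$ more slowly than any prescribed sequence. Both statements hold if $\liminf_n\log\beta_n(\bY)/\log n>\Delta$. If $\theta(\bY)<\Delta$, then \eqref{coupling} fails for every field generated by $\phi$ and every sequence $\lambda_n=n^{o(1)}$.
\end{thm}

Note that a single field $\bX$ serves for all $n$. Since \eqref{coupling} compares the fields site by site, it transfers limit theorems at the scale of the maximum.

\begin{cor}\label{cor_pp}
Let $\bX$ be as in Theorem \ref{thm_main}\textup{(b)}. If $b_n^{-1}\max_{t\in B_n}|Y_t|$ converges weakly, then $(\lambda_nb_n)^{-1}M_n$ has the same limit. If $a_n>0$ and
\[
a_n^{-1}\sum_{t\in B_n}\delta_{Y_t/b_n}\Rightarrow N_*
\]
as Radon measures on $[-\infty,\infty]\setminus\{0\}$, then
\[
a_n^{-1}\sum_{t\in B_n}\delta_{X_t/(\lambda_nb_n)}\Rightarrow N_* .
\]
The same holds when the points are marked by their positions $t/n$.
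\end{cor}

\begin{proof}
The first statement is immediate. Let $\psi$ be a continuous test function with compact support, vanishing for $|x|\le2\delta$. Suppose that the left side of \eqref{coupling} is at most $\eps<\delta$. Then the two integrals of $\psi$ differ by at most the modulus of continuity of $\psi$ at $\eps$, times $a_n^{-1}\#\{t\in B_n:|Y_t|\ge\delta b_n\}$. The last factor is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}(ii)]
Since $U_t$ depends only on $t$ modulo $K$, we have $\beta_n\le|H_n|\beta_0$, so $\theta(\bX)\le p$. In view of part (i), it remains to treat $\theta\in(\Delta,p]$.

If $\theta=p$, let $\{Y_u\}_{u\in H}$ be iid. If $\theta<p$, take iid positive variables $\{\xi_u\}_{u\in H}$ with $P(\xi_u^\alpha>x)=x^{-p/\theta}$ for $x\ge1$, and let $Y_u$ be the integral of $\xi_u$ against an $\SaS$ random measure on their probability space. In both cases $\bY$, lifted to $\Zd$, is $K$-periodic and $\beta_n(\bY)\asymp|H_n|^{\theta/p}\asymp n^\theta$. The field $\bX$ given by Theorem \ref{thm_main} satisfies $\alpha\log M_n/\log n\to\theta$ in probability. By \eqref{as} the convergence is almost sure.
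\end{proof}

\begin{remark}
The factor $\lambda_n$ cannot be removed in general. If $\phi$ is free and conservative and $\bY$ is iid, then (a) holds by the theorem of \citet{Sam04} and \citet{RS08}. The same theorem forces $\lambda_n\to0$ in \eqref{coupling}.
\end{remark}

\begin{remark}
Among ergodic actions with $p\ge1$, the class treated in \citet{Roy10} is exactly the class in which the action determines the order of $M_n$. Indeed, if $H$ acts conservatively, then $M_n=o_P(n^{p/\alpha})$ for every kernel \citep[Theorem 5.4]{RS08}. Theorem \ref{thm_main}, with $\bY$ iid on $H$ and $\lambda_n$ decreasing slowly enough, then gives another kernel with maxima of strictly larger order.
\end{remark}

\begin{remark}
An action may have a least order of growth, attained by some kernel. At that order (a) fails, and Theorem \ref{thm_main} does not describe the possible limits. Results such as Theorem 4.1 of \citet{Roy10} concern this boundary case.
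\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Write $v_n=\beta_n(\bY)$. If \eqref{coupling} holds, then $M_n=O_P(\lambda_nb_n)$, so $\beta_n(\bX)=O(\lambda_n^\alpha v_n)$ by \eqref{lower}. This shows that (b) implies (a). Together with Theorem \ref{thm_spectrum}(i) it also proves the last assertion. The sufficient condition for (a) follows from Theorem \ref{thm_spectrum}(i) and \eqref{as}.

Assume (a) from now on. By \eqref{lower} there is a kernel $g$, whose translates have supports covering $S$, such that
\begin{equation}\label{rho}
\rho_n:=\beta_n(g)/v_n\longrightarrow0 .
\end{equation}
We discard a null set, so that $\phi$ is a free Borel action of $H$, and we index all fields by $H$.

The measure $\mu$ has no atoms. Otherwise there would be an atom $s$ with $g(s)\ne0$. The points $\phi_{-t}s$, $t\in H_n$, are distinct, so $\beta_n(g)\ge|H_n||g(s)|^\alpha\mu\{s\}$. Since $v_n\le|H_n|v_0$, this contradicts \eqref{rho}.

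The main step is to imitate $\bY$ on a bounded range of scales without exceeding its growth, by more than a constant factor, at any other scale.

\begin{lemma}\label{lem_key}
There are kernels $h_1,h_2,\ldots\in L^\alpha(\mu)$ such that:
\begin{itemize}
\item[\textup{(i)}] $\beta_n(h_i)\le(70^d+1)v_n$ for all $i$ and $n$;
\item[\textup{(ii)}] $\beta_n(h_i)=o(v_n)$ as $n\to\infty$, for each $i$;
\item[\textup{(iii)}] $\bX^{h_i}\Rightarrow\bY$ in finite dimensional distributions;
\item[\textup{(iv)}] $\mu(h_i\ne0)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rho}, infinitely many $\ell\ge1$ satisfy $\rho_\ell=\max_{n\ge\ell}\rho_n$. Fix such an $\ell$.

\emph{Step 1: a tower placed at large values of $g$.} We find a Borel set $V$ such that the sets $\phi_zV$, $z\in H_{2\ell}$, are disjoint and
\begin{equation}\label{base}
\int_V|g|^\alpha d\mu\ge\frac{\beta_\ell(g)}{35^d|H_\ell|}.
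\end{equation}
Give each orbit the metric in which $\phi_us$ is at distance $\min\{n:u\in H_n\}$ from $s$. A Borel graph with degrees less than $D$ has a Borel maximal independent set and a Borel proper colouring with $D$ colours \citep[Section 4]{KST99}. Choose a maximal Borel set of \emph{centres} at mutual distances greater than $2\ell$. Assign each point, in a Borel way, to a centre within distance $2\ell$. This divides the orbits into cells of diameter at most $4\ell$.

In the cell with centre $s$, select a point $\phi_us$ that maximizes $|U_ug(s)|$, breaking ties by a fixed enumeration of $H$. By the cocycle identity, the comparison between two points is the same from every base point on the orbit. Hence the set $V'$ of selected points satisfies
\[
\max_{t\in H_\ell}|U_tg|^\alpha\le\sum_{t\in H_{5\ell}}|U_t(g\one_{V'})|^\alpha,
\qquad\text{so}\qquad\beta_\ell(g)\le5^d|H_\ell|\int_{V'}|g|^\alpha d\mu .
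\]
Consider the points of $V'$ within distance $4\ell$ of a given point. The balls of radius $\ell$ around their centres are disjoint and lie in one ball of radius $7\ell$. So there are at most $|H_{7\ell}|/|H_\ell|\le7^d$ such points. Therefore $V'$ splits into $7^d$ Borel sets, each with mutual distances greater than $4\ell$. One of these satisfies \eqref{base}, and we call it $V$.

\emph{Step 2: copying $\bY$ onto the tower.} Let $\{y_u\}_{u\in H}\subset L^\alpha(\mu')$ represent $\bY$. Under the probability measure $v_\ell^{-1}\max_{z\in H_\ell}|y_z|^\alpha d\mu'$, consider the random vector
\[
\pi_u=y_u\big/\max_{z\in H_\ell}|y_z|,\qquad u\in H_\ell .
\]
Put $\pi_u=0$ for $u\notin H_\ell$. Since $\mu$ has no atoms, we can realize a vector with this law, still denoted by $\pi$ and satisfying $|\pi_u|\le1$, on $V$ equipped with the probability measure proportional to $|g|^\alpha d\mu$. Define
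\[
h=\kappa^{1/\alpha}\sum_{u\in H_\ell}U_{-u}(g\pi_u\one_V),\qquad
\kappa=\frac{v_\ell}{|H_\ell|\int_V|g|^\alpha d\mu}\le\frac{35^d}{\rho_\ell}.
\]
The terms of this sum have disjoint supports, so $|U_th|\le\kappa^{1/\alpha}\max_{u\in H_\ell}|U_{t-u}g|$. Consequently
\begin{equation}\label{large}
\beta_n(h)\le\kappa\beta_{2n}(g)\le70^d\,\frac{\rho_n}{\rho_\ell}\,v_n,\qquad n\ge\ell .
\end{equation}

Now let $n\le\ell$. For $t\in H_n$,
\[
U_th=\kappa^{1/\alpha}\sum_{z\in H_{\ell+n}}U_{-z}(g\pi_{z+t}\one_V),
\]
and the term with index $z$ is supported in $\phi_zV$. These sets are disjoint. By the stationarity of $\bY$, $v_\ell E\max_{t\in H_n}|\pi_{z+t}|^\alpha\le v_n$ for every $z$. Hence
\begin{equation}\label{small}
\beta_n(h)=\frac{v_\ell}{|H_\ell|}\sum_{z\in H_{\ell+n}}E\max_{t\in H_n}|\pi_{z+t}|^\alpha\le2^dv_n .
\end{equation}
In the same way, for real numbers $(e_t)_{t\in H_n}$,
\[
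\Big\|\sum_te_tU_th\Big\|_\alpha^\alpha=\frac1{|H_\ell|}\sum_{z\in H_{\ell+n}}v_\ell E\Big|\sum_te_t\pi_{z+t}\Big|^\alpha .
\]
The terms with $z\in H_{\ell-n}$ all equal $\|\sum_te_ty_t\|_\alpha^\alpha$, and the others are at most $v_n(\sum_t|e_t|)^\alpha$. Since $|H_{\ell\pm n}|/|H_\ell|\to1$, it follows that $\bX^h\Rightarrow\bY$ as $\ell\to\infty$. By \eqref{large}, \eqref{small} and the choice of $\ell$, these kernels satisfy (ii), and they satisfy (i) with the constant $70^d$.

\emph{Step 3: shrinking the support.} Fix $h$ as above and $\delta\in(0,1)$. Off a null set, the orbit relation of a nonsingular action of an amenable group is an increasing union of Borel equivalence relations $\mathcal{R}_j$ with finite classes \citep{CFW81}. The measure $\mu$ has no atoms on the $\sigma$-field of $\mathcal{R}_j$-invariant sets. Let $\psi_1,\psi_2,\ldots$ be dense in $L^1(\mu)$. Lyapunov's convexity theorem gives an $\mathcal{R}_j$-invariant set $I_j$ with $\int_{I_j}\psi_k\,d\mu=\delta\int\psi_k\,d\mu$ for $k\le j$. Thus
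\[
\int_{I_j}\psi\,d\mu\to\delta\int\psi\,d\mu\quad(\psi\in L^1(\mu)),\qquad
\mu(\one_{I_j}\circ\phi_t\ne\one_{I_j})\to0\quad(t\in H).
\]
Put $h^{(j)}=\delta^{-1/\alpha}h\one_{I_j}$. Then $U_th^{(j)}-\delta^{-1/\alpha}\one_{I_j}U_th\to0$ in $L^\alpha$ for every $t$. Hence $\bX^{h^{(j)}}\Rightarrow\bX^h$, and $\beta_n(h^{(j)})\to\beta_n(h)$ for each $n$.

Moreover, $\beta_n(h^{(j)})\le\beta_n(h)/\delta$. This gives (ii) for $h^{(j)}$, and it gives (i) for all $n$ beyond some $n_0$ that does not depend on $j$. For the finitely many remaining $n$, (i) holds when $j$ is large. Finally, $\mu(h^{(j)}\ne0)\le2\delta$ for large $j$. Let $\ell\to\infty$ and $\delta\to0$, choosing $j$ large enough each time.
\end{proof}

Property (iv) makes these fields asymptotically independent of any fixed one. Precisely, for $G\in L^\alpha(\mu)$ and $c>0$,
\begin{equation}\label{indep}
\bX^{G+ch_i}\Rightarrow\bX^G+c\bY,\qquad\text{with $\bY$ independent of }\bX^G .
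\end{equation}
To see this, apply the same finite linear combination of the $U_t$ to $G$ and to $ch_i$, and call the results $G'$ and $h_i'$. The functions $h'_i$ are bounded in $L^\alpha$, and the measures of their supports tend to $0$. Hence $\|G'+h_i'\|_\alpha^\alpha=\|G'\|_\alpha^\alpha+\|h_i'\|_\alpha^\alpha+o(1)$, which is \eqref{indep}.

We now add up a subsequence of the $h_i$, with weights chosen so that each term is negligible compared with the sum of the later ones. Let
\[
\mathrm{d}_n(\bX,\bX')=\inf E\min\Big(1,\max_{t\in B_n}|X_t-X'_t|\Big),
\]
where the infimum is over couplings. This metrizes weak convergence on $B_n$, and it does not increase when the same independent field is added to both arguments. Put $\eps_k=1/k-1/(k+1)$. We choose integers $n_k$ and indices $i_k$ recursively, starting from $n_0=1$, and write
\[
G_{l,k}=\sum_{j=l}^k\eps_j^{1/\alpha}h_{i_j},\qquad G_{l,l-1}=0 .
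\]
At step $k$, first use \eqref{beta}, \eqref{rho} and (ii) to choose $n_k>kn_{k-1}$ such that
\begin{equation}\label{old}
\beta_n(g)+\beta_n(G_{1,k-1})\le k^{-2}v_n\qquad\text{for all }n\ge n_k .
\end{equation}
Then choose $i_k$ such that
\begin{equation}\label{new}
\mathrm{d}_{n_l}\Big(\bX^{G_{l,k}},\big(\tfrac1l-\tfrac1{k+1}\big)^{1/\alpha}\bY\Big)<2^{-l}\qquad\text{for }1\le l\le k .
\end{equation}
This is possible. By \eqref{indep} and the stability of $\bY$, the limit of the left side as $i_k\to\infty$ is at most the same expression with $k-1$ in place of $k$. That expression is less than $2^{-l}$ for $l<k$, and it is zero for $l=k$.

The norms of the $h_i$ are bounded by (i), and both $\sum\eps_j$ and $\sum\eps_j^{1/\alpha}$ are finite. So $G_{l,\infty}=\lim_kG_{l,k}$ exists in $L^\alpha$. Set
\[
f=zg+G_{1,\infty},\qquad\bX=\bX^f,\qquad\lambda_n=(k+1)^{-1/\alpha}\ \text{ for }n_k\le n<n_{k+1}.
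\]
Here $z\in(0,1)$ is chosen so that $f\ne0$ a.e.\ on $\{g\ne0\}$, which excludes only countably many values. Then $\bX$ is generated by $\phi$. The sequence $\lambda_n$ is slowly varying. It decreases as slowly as we wish, since each $n_k$ can be taken as large as we wish.

For $n_k\le n<n_{k+1}$, write $\bX=\bX^{f_k}+\bX^{G_{k+1,\infty}}$, where $f_k=zg+G_{1,k}$. By \eqref{beta}, \eqref{old} and (i),
\[
\beta_n(f_k)=O(k^{-2}v_n)=o(\lambda_n^\alpha v_n).
\]
The norms of the $f_k$ are bounded, and $\lambda_n^\alpha v_n\ge n^\delta$ for some $\delta>0$ and all large $n$. Apply \eqref{upper} with $L=1+d/\delta$ and $u=\eps\lambda_nb_n$, for arbitrary $\eps>0$. It follows that
\[
\max_{t\in B_n}|X_t^{f_k}|=o_P(\lambda_nb_n).
\]
On the other hand, passing to the limit in \eqref{new} gives
\[
\mathrm{d}_{n_{k+1}}\big(\bX^{G_{k+1,\infty}},\lambda_n\bY\big)\le2^{-k-1}=o(\lambda_n).
\]
So $\bY$ can be coupled with $\bX^{G_{k+1,\infty}}$, and hence with $\bX$, in such a way that
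\[
\max_{t\in B_n}\big|\lambda_n^{-1}X_t^{G_{k+1,\infty}}-Y_t\big|\to0\quad\text{in probability.}
\]
These two estimates give \eqref{coupling}. \qed

\section{Effective Dimension and Isomorphism}\label{sec_iso}

A stationary field $\bX'$ is a \emph{factor} of $\bX$ if it has the law of $\{\Phi(X_{t+\cdot})\}_{t\in\Zd}$ for some measurable $\Phi$. Fields that are isomorphic as dynamical systems are factors of each other. Such a recoding can change the extremes completely. We show that $\Delta$ is nevertheless the extreme value of an isomorphism invariant.

Call a stationary real field $\bX$ \emph{$q$-concentrated} if the following holds. Whenever $\Lambda_n$ are discrete random variables, each jointly distributed with $\bX$ and with entropies $\Ent(\Lambda_n)=O(n^q)$, there are copies $\bX^{[n]}$ of $\bX$, independent of $\Lambda_n$, such that
\[
\frac1{|B_n|}\sum_{t\in B_n}E\min\big(1,|X_t-X_t^{[n]}|\big)\to0 .
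\]
The \emph{concentration dimension} $\cdim\bX$ is the supremum of such $q\in(0,d)$, with $\sup\emptyset=0$. This is a sublinear version of the extremality property of Ornstein theory (see \citealp{Aus18}), in the spirit of the slow entropy of \citet{KT97}.

Let $\sigma=\{\sigma_t\}$ be a stationary $\{-1,1\}$-valued field, defined on a probability space $\Omega$ with a measure preserving action. For $\bX$ as in \eqref{repn}, let $\bX^\sigma$ be the field generated by the product action on $S\times\Omega$, with kernel $|f(s)|\sigma_0(\omega)$ and trivial cocycle. This change of signs affects neither $\beta_n$ nor $D_n$.

\begin{thm}\label{thm_iso}
\textup{(i)} If $\bX'$ is a factor of $\bX$, then $\cdim\bX'\ge\cdim\bX$.

\textup{(ii)} If $\bX$ is generated by a regular action, then $\cdim\bX\ge\Delta$.

\textup{(iii)} There is a sign field $\sigma$, depending only on $d$, such that $\cdim\bX^\sigma=\Delta$ for every $\bX$ generated by a regular action.
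\end{thm}

In particular, $\bX^\sigma$ is not a factor of any symmetric stable field, of any index in $(0,2)$, generated by a regular action of larger effective dimension.

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
(i) A variable jointly distributed with $\bX'$ can be realized jointly with $\bX$. Apply $\Phi$ to the shifts of the copy $\bX^{[n]}$. This gives the required copy of $\bX'$ when $\Phi$ is a bounded Lipschitz function of finitely many coordinates. Every $\Phi$ is a limit in probability of such functions, and the approximation error has the same law at every site, for $\bX$ and for $\bX^{[n]}$. The general case follows.

(ii) Let $0<q<q'<\Delta$, $R=n^{d-q'}$ and $A=\{|F|>\delta\}$. The sum of the terms in \eqref{series} of size at most $\delta$ tends to $0$ in probability as $\delta\to0$. So it is enough, for fixed $\delta$, to find a copy $N'$ of $N$, independent of $\Lambda_n$, for which the sum of $r_n$ over the symmetric difference of $N$ and $N'$ has mean $o(n^d)$.

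Outside $\{1\le r_n\le R\}$, sample $N'$ independently. This costs $o(n^d)$, by \eqref{transport} and Lemma \ref{lem_compare}. Split $\{1\le r_n\le R\}$ according to the value of $\lfloor\log_2r_n\rfloor$. Cut each part into sets of measure $1$ and one remainder of smaller measure. Call all these sets $E_j$, and let $R_j=\sup_{E_j}r_n\le R$. Then $\sum_jR_j\le2m(A)|B_n|+4R$.

The restrictions $N_j$ of $N$ to $E_j$ are independent, and we use the coupling of \citet{Mar96}. Successively in $j$, couple the law of $N_j$ given $(\Lambda_n,N_1,\ldots,N_{j-1})$ maximally with its unconditional law. This produces independent copies $N_j'$ that are jointly independent of $\Lambda_n$. By Pinsker's inequality and the chain rule for mutual information, $p_j=P(N_j\ne N'_j)$ satisfies
\[
\sum_jp_j^2\le\tfrac12\sum_jI(N_j;\Lambda_n\mid N_1,\ldots,N_{j-1})\le\tfrac12\Ent(\Lambda_n).
\]
By the Cauchy--Schwarz inequality, the expected cost on $E_j$ is at most $3R_j\sqrt{p_j}$. Since $\sqrt{p_j}\le\eps+\eps^{-3}p_j^2$, the total is $O(\eps n^d)+O(\eps^{-3}n^{d-q'+q})$ for every $\eps>0$.
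\end{proof}

The sign field in (iii) is built from nested Reed--Solomon codes. The multiscale argument that it is hard to imitate is in the tradition of \citet{Fel76}.

Let $L_0=1$ and $L_j=2^{j!}$ for $j\ge1$. Choose nested partitions of $\Zd$ into cubes of side $L_j$, the \emph{$j$-blocks}, each partition being a uniformly random translate of the standard one. We call this the \emph{grid}. The $(j-1)$-blocks inside a $j$-block are its \emph{children}, and $Q_j(t)$ is the $j$-block containing $t$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{deep}
Q_j(0)\supset B_{\lfloor\sqrt{L_j}\rfloor}\quad\text{for all large }j .
\end{equation}
Let $\mathbb{F}_j$ be the field with $2^{2d(j!)^2}$ elements. For $j\ge1$, identify $\mathbb{F}_j$, as a set, with the polynomials over $\mathbb{F}_{j-1}$ of degree less than $j^2$. A $j$-block has at most $2^{d\,j!}\le|\mathbb{F}_{j-1}|$ children, so we can name their positions by distinct elements of $\mathbb{F}_{j-1}$.

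Give every $j$-block a uniform label in $\mathbb{F}_j$, in such a way that the label of a child is the value of its parent's polynomial at the child's position. Given the grid, this defines a unique law, by \eqref{deep} and Kolmogorov's theorem. By polynomial interpolation, any $j^2$ or fewer children of a $j$-block have independent labels. Let $\chi:\mathbb{F}_0\to\{-1,1\}$ take each value equally often, let $\varsigma$ be an independent random sign, and put
\[
\sigma_t=\varsigma\,\chi(\text{label of }\{t\}).
\]
This field is stationary and symmetric.

Let $j$ be least with $L_j>4n$. Then $B_{2n}$ meets at most $2^d$ of the $j$-blocks, and $j!\le j\log_2(4n)$. Counting their labels and positions, we see that for large $n$,
\begin{equation}\label{count}
\text{the grid up to level $j$ and $\sigma|_{B_{2n}}$ together take at most $e^{(\log n)^3}$ values.}
\end{equation}

Fix $i\ge1$ and $G\subset\Zd$. Call an $i$-block \emph{$G$-full} if it meets $G$. For $j>i$, call a $j$-block \emph{$G$-full} if it has at least $j^2$ children that are $G$-full.

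\begin{lemma}\label{lem_code}
For each $i$ there is $J>i$ with the following property. For $z\in\{-1,0,1\}^{\Zd}$, let $G_z$ be the set of $t$ such that $z_t\ne0$ and $z_u\in\{0,\sigma_u\}$ for all $u\in Q_J(t)$. Given the grid and $\varsigma$, a $k$-block with $k\ge J$ is $G_z$-full with probability at most $2^{-(k!/i!)^2/2}$.
\end{lemma}

\begin{proof}
Let $p_k$ be the supremum of these probabilities, and let $e_k=(k!/i!)^2$. If a $J$-block $Q$ is $G_z$-full, then it is $\{z\ne0\}$-full and $\sigma=z$ on $Q\cap\{z\ne0\}$. In a $\{z\ne0\}$-full block we can choose, using only $z$ and the grid, $e_J$ points of $\{z\neq0\}$ that meet at most $j^2$ children of any $j$-block. Descending through the levels shows that their labels are independent and uniform. So $p_J\le2^{-e_J}$.

For $k>J$, whether a child of a $k$-block is full depends only on the child's label. Hence $p_k\le(L_k^dp_{k-1})^{k^2}$, that is,
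\[
\frac{\log_2p_k}{e_k}\le\frac{\log_2p_{k-1}}{e_{k-1}}+\frac{d\,k!}{e_{k-1}}.
\]
Choose $J$ so that $\sum_{k>J}d\,k!/e_{k-1}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}\textup{(iii)}]
By (ii), it is enough to prove $\cdim\bX^\sigma\le q$ whenever $\Delta<q<d$. Let $A=\{|F|>1\}$ and $R(a)=\{t:T_ta\in A\}$. Let $N$ have intensity $\tau m$, and give its points independent marks $\omega\in\Omega$. Since $\sigma$ is symmetric, the field
\[
\widetilde X_t=\sum_{(a,\omega)\in N}|F(T_ta)|\,\sigma_t(\omega)
\]
has the law of $\tau^{1/\alpha}\bX^\sigma$. Put
\[
Z_t=\operatorname{sign}(\widetilde X_t)\one\{|\widetilde X_t|>1\},\qquad W_t=\sum_{(a,\omega)\in N}\one_{R(a)}(t)\,\sigma_t(\omega).
\]
Lemma \ref{lem_jump} gives $P(Z_0\ne W_0)=o(\tau)$. By (i), it suffices to show that $\cdim\bZ\le q$ for some $\tau$. We shall choose $i$, then $J$ by Lemma \ref{lem_code}, and then $\tau$, all independently of $n$.

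Let $k$ be the largest integer with $L_k\le n$. Call a point \emph{heavy} if $r_{2n}(a)\ge n^{d-q}$. The number of heavy points is Poisson with mean $O(n^q)$. Let $\Lambda_n$ be the multiset that records, for each heavy point, its grid up to level $k$ and its signs on $B_{2n}$. By \eqref{count}, $\Ent(\Lambda_n)=O(n^q(\log n)^3)$. Suppose that $\cdim\bZ>q$. Then there is a copy $\bZ'$ of $\bZ$, independent of $\Lambda_n$, that differs from $\bZ$ at $o(n^d)$ sites of $B_{2n}$ on average.

A \emph{visit} is a point $(a,\omega)\in N$ together with a site $t\in R(a)\cap B_n$. Its blocks are those of the grid of $\omega$. The expected number of visits is $\mathcal{V}=\tau m(A)|B_n|$. We divide the visits into five classes, assigning each visit to the first class that applies.

1. \emph{The point is not heavy.} The expected number of these visits is at most $\tau|B_n|\,m(A\cap\{r_n<n^{d-q}\})$. This is $o(\mathcal{V})$ by Lemma \ref{lem_compare}.

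2. \emph{For some $j>i$, $|R(a)\cap Q_j(t)|<j^4L_{j-1}^d$.} We have $r_n=n^{d-\Delta+o(1)}$ a.e.\ on $A$, and $L_j=L_{j-1}^j$ for $j\geq2$. So by \eqref{deep}, for $t=0$ and almost every $(a,\omega)\in A\times\Omega$, this inequality holds for only finitely many $j$. By stationarity we can fix $i\ge5\cdot2^d$ so that the expected number of these visits is at most $\mathcal{V}/5$.

3. \emph{The field $\bZ'$ differs from $\one_{R(a)}\sigma(\omega)$ somewhere on $Q_J(t)$.} Let $B=B_{L_J}$. By the Mecke formula, the expected number of visits for which another point $a'$ has $R(a')\cap(t+B)\ne\emptyset$ is at most $\mathcal{V}\tau m(A)|B|$. The remaining visits of this class occupy distinct sites, and for each of them $\bZ'$ differs from $W$ somewhere on $t+B$. Their expected number is at most $|B||B_{2n}|\big(P(Z_0\ne W_0)+o(1)\big)$. Fix $\tau$ so small that the total is at most $\mathcal{V}/5$ for large $n$.

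For a given point, let $G$ be the set of sites of its visits outside classes 1--3. Then $G\subset G_{\bZ'}$.

4. \emph{The block $Q_k(t)$ is $G$-full.} It is then $G_{\bZ'}$-full, and it lies in $B_{2n}$. The marks of the heavy points are independent with the law of $\omega$. The data that decide fullness are recorded in $\Lambda_n$, which is independent of $\bZ'$. So Lemma \ref{lem_code} bounds the expected number of these visits by $O(n^q)|B_n|^2\,2^{-(k!/i!)^2/2}$. This tends to $0$, because $\log_2n<(k+1)!$.

5. \emph{The block $Q=Q_k(t)$ is not $G$-full.} Since $Q_i(t)$ is full, there is $j\in(i,k]$ such that $Q_{j-1}(t)$ is full and $Q_j(t)$ is not. A $j$-block $Q'$ that is not full contains at most $j^2L_{j-1}^d$ sites in its full children. If $Q'$ meets $G$, this number is at most $j^{-2}|R(a)\cap Q'|$, because class 2 has been removed. Summing over $Q'$ and $j$ gives $|G\cap Q|\le|R(a)\cap Q|/i$. So the expected number of these visits is at most $\tau m(A)|B_{2n}|/i\le\mathcal{V}/5$.

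Altogether $\mathcal{V}\le\frac35\mathcal{V}+o(\mathcal{V})$, which is a contradiction.
\end{proof}

\section{Examples}\label{sec_ex}

In the following examples the effective dimension is computed directly from $D_n$. All the actions are regular and have constant stabilizer.

\begin{example}
Let $L$ be a real $k\times d$ matrix of rank $k$, and let $\phi_t(x)=x+Lt$ on $\mathbb{R}^k$. If $\mu$ has density proportional to $e^{-|x|}$, then
\[
D_n(x)=e^{|x|}\sum_{t\in B_n}e^{-|x+Lt|}\asymp n^{d-k}.
\]
Thus $\Delta=k$ is the dimension of the span of the columns of $L$ over $\mathbb{R}$, while $p$ is the dimension of their span over $\mathbb{Q}$.

For $\phi_{(t_1,t_2)}(x)=x+t_1-t_2$, the example of \citet{Roy10}, we get $\Delta=p=1$. For $\phi_{(t_1,t_2)}(x)=x+t_1-\sqrt2\,t_2$, the action is free, $\Delta=1$ and $p=2$. Its growth indices fill the interval $[1,2]$, and it reproduces the extremes of every stationary $\SaS$ field on $\mathbb{Z}^2$ with $\beta_n\ge n^{1+\delta}$ for some $\delta>0$ and all large $n$.
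\end{example}

\begin{example}
Let $\phi$ be the dyadic odometer on $\{0,1\}^{\mathbb{N}}$, and let $\mu$ be the product measure with marginals $(\eta,1-\eta)$, $0<\eta<1$. For $\eta\neq1/2$ there is no equivalent invariant $\sigma$-finite measure. The sum of $w_t(s)$ over the $2^k$ shifts that change only the first $k$ digits of $s$ is the reciprocal of the measure of the cylinder $[s_1,\ldots,s_k]$. These shifts lie in $B_{2^k}$, and almost surely they include $B_{\lfloor2^{(1-\eps)k}\rfloor}$ for large $k$. By the strong law, $\gamma_-$ and $\gamma_+$ equal the binary entropy of $\eta$, as in \citet{Mor03} and \citet{DM09}. Therefore
\[
\Delta=1+\eta\log_2\eta+(1-\eta)\log_2(1-\eta),
\]
which takes every value in $[0,1)$, although $p=1$ throughout.
\end{example}

\begin{example}
If $\phi$ is free and preserves the probability measure $\mu$, then $D_n=|B_n|$ and $\Delta=0$. Theorem \ref{thm_main} then applies to every $\bY$ of polynomial growth. In particular, for $d=1$, any irrational rotation generates a process whose extremal point processes have the iid Poisson limit. The same rotation generates processes whose maxima have the non-Fr\'echet limits that \citet{SW19} obtained for $\SaS$ processes built from null recurrent Markov chains.
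\end{example}

\end{document}
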